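# An optimal moment theorem for central and stable limits on the Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Wiener polynomial of degree at most $p$ whose first $m$ moments are standard Gaussian is within total variation distance $C\exp(-cm/p^7)$ of the Gaussian law. The constants are absolute, and nothing is assumed about the number of variables or the chaoses involved. The exponential decay in $m$ is optimal once $p$ exceeds an absolute constant, and it is optimal up to a factor $\log m$ in the exponent for every $p\ge3$. The same bound governs stable convergence toward mixtures of Gaussian distributions. We also show that, on a finite sum of chaoses, the sufficient conditions for stable convergence given by Nourdin, Nualart and Peccati are necessary.

## 1. Introduction and overview

The fourth moment theorem of Nualart and Peccati [18] states that a normalized sequence in a fixed Wiener chaos is asymptotically Gaussian as soon as its fourth moment tends to $3$. Such a convergence is stable for chaoses of order at least two [20], and the first four moments give its exact rate in total variation [15]. See [2] for other even moments and [14] for the general theory.

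Less is known when the stable limit is a Gaussian mixture $S\eta$, where $S$ is a functional of the underlying field and $\eta$ is an independent standard Gaussian variable. Sufficient conditions were found by Peccati and Taqqu [19] and by Nourdin and Nualart [12]. Those of [12] were made quantitative by Nourdin, Nualart and Peccati [13]. They require a well-chosen representation of the sequence as Skorohod integrals, and they leave two questions open. Are they necessary? And what replaces the fourth moment theorem?

Both questions lead outside a single chaos. Stable convergence concerns conditional laws, and once some coordinates are fixed, a multiple integral becomes a sum of integrals of different orders. One must therefore work in the space $\mathcal P_p$ of all Wiener polynomials of degree at most $p$.

On this space, Basse-O'Connor, Kramer-Bang and Svendsen [3] proved that four moments suffice for sums of two chaoses of different parities, but not for orders $1$ and $3$. The possible limit laws are described in [1, 7]. Criteria and expansions based on Malliavin operators appear in [9, 11]. As for the information carried by $m$ moments, the Chebyshev–Markov inequalities give a Kolmogorov distance $O(m^{-1/2})$. This is optimal among arbitrary laws, and for polynomials [17] converts it into a smaller power of $1/m$ in total variation.

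Our aim is to determine the true size of
$$
\varepsilon_p(m)=\sup\big\{d_{\rm TV}(F,\eta):\ F\in\mathcal P_p,\ \ E[F^j]=E[\eta^j]\text{ for }1\le j\le m\big\}.
$$
By [3], it vanishes for $p\le2$ and $m\ge4$. Theorems 3.1 and 5.1 provide absolute constants $c,C,p_0$ such that, for all $m\ge4$,
$$
\begin{aligned}
e^{-Cm}&\le\varepsilon_p(m)\le Ce^{-cm/p^7} &&\text{if }p\ge p_0,\\
e^{-Cm\log m}&\le\varepsilon_p(m)\le Ce^{-cm/p^7} &&\text{if }p\ge 3.
\end{aligned}\tag{1.1}
$$
Thus, in every fixed large degree, the number of moments needed to guarantee accuracy $\varepsilon$ is of exact order $\log(1/\varepsilon)$. The upper bound allows the moments to match only approximately, and it extends to stable limits (Theorem 4.1). Theorem 4.2 answers the question of necessity. We do not know whether the logarithm in (1.1) can be removed for $3\le p<p_0$, and we do not claim that $p^7$ is optimal.

Two difficulties have to be overcome.

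- The usual Malliavin–Stein bounds cannot give (1.1). For the polynomials of Section 5, the second-order Poincaré inequality yields at best $m^{-1/2}$, whereas the distance is exponentially small.
- The lower bound requires an exact solution of $m$ nonlinear equations, with a degree independent of $m$, which is nevertheless not too close to a Gaussian variable.

For the upper bound, we show that a single moment of order $m$ controls the Hessian of $F$. This permits a number of integrations by parts proportional to $m$, each gaining a factor $1/2$. For the lower bound, we take a random polynomial on a sphere and show that its Hermite moments, as functions of its coefficients, are jointly almost Gaussian. A measure argument then produces two polynomials whose defects cancel exactly.

Several ingredients come from earlier work. Controlling the Stein discrepancy by the Hessian is the idea of [4, 16]. The link between high moments and operator norms goes back to Latała [10]. Smoothing of chaotic laws near the Gaussian is studied in [6]. The truncated chi-square quantity $\chi_m$ of Section 3 is combined with a splitting of frequencies in [8], for a different problem. To our knowledge, the exponential rate in (1.1) and its optimality are new.

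Section 2 collects preliminaries. Section 3 proves the upper bound, Section 4 treats stable convergence, and Section 5 proves the lower bounds. A technical lemma is deferred to the Appendix.

## 2. Gaussian polynomials and stable convergence

We refer to [14] for the standard facts used below. The letters $c,C$ denote positive absolute constants that may change from line to line. Dependence on a parameter is shown by a subscript.

### 2.1. Malliavin operators

Let $X$ be an isonormal Gaussian process over a real separable infinite-dimensional Hilbert space $\mathfrak H$, and let $\mathcal F=\sigma(X)$. We write $H_k$ for the monic Hermite polynomials, $\mathcal H_k$ for the $k$th chaos, $I_k$ for the multiple integral, and $\mathcal P_p=\bigoplus_{k\le p}\mathcal H_k$.

The $L^q$ norm of a scalar or Hilbert-valued variable is $\|\cdot\|_q$, and $\|\cdot\|_{{\rm op},q}$ is the $L^q$ norm of the operator norm. Throughout, $\eta\sim\mathcal N(0,1)$ is independent of $X$. For even $q$, one has $\sqrt{q/e}\le\|\eta\|_q\le\sqrt q$.

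Let $U_\rho$ multiply $\mathcal H_k$ by $\rho^k$. It is a contraction of $L^q$ for $|\rho|\le1$. By hypercontractivity, it is a contraction from $L^q$ to $L^{q'}$, $q'\ge q$, if $\rho^2\le(q-1)/(q'-1)$. Consequently, a scalar or Hilbert-valued polynomial $G$ of degree at most $n$, where $n\ge1$, satisfies $\|G\|_{2+2/n}\le e\|G\|_2$. Hölder's inequality and the chaos expansion then give, for any random variable $Y$,
$$
\|YG\|_2\le e\|Y\|_{2n+2}\|G\|_2,\qquad \|DG\|_2\le\sqrt n\,\|G\|_2 .\tag{2.1}
$$
Here $D$ is the Malliavin derivative. Its adjoint is $\delta$, and $L=-\delta D$. We also use the Poincaré inequality
$$
\|G-E[G]\|_q\le C\sqrt q\,\|DG\|_q,\qquad q\ge2.\tag{2.2}
$$

For a polynomial $F$, set
$$
u_F=-DL^{-1}F=\int_0^1U_\rho DF\,d\rho,\qquad \Gamma_F=\langle DF,u_F\rangle .
$$
Then $\delta(u_F)=F-E[F]$ and $E[\Gamma_F]={\rm Var}(F)$. Since $Du_F=\int_0^1\rho\,U_\rho D^2F\,d\rho$, Mehler's formula and Jensen's inequality yield, as in [16],
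$$
\|u_F\|_q\le\|DF\|_q,\qquad \|D\Gamma_F\|_q\le2\|DF\|_{2q}\|D^2F\|_{{\rm op},2q}.\tag{2.3}
$$

### 2.2. Stable convergence and total variation

Let $S\ge0$ be $\mathcal F$-measurable. A sequence $F_n$ *converges stably* to $S\eta$ if $E[Ze^{itF_n}]\to E[Ze^{-t^2S^2/2}]$ for every real $t$ and every bounded $\mathcal F$-measurable $Z$. The following criterion is [12, Corollary 3.3]; see also [13, Remark 3.3].

**Theorem 2.1.** *Let $u_n\in\mathbb D^{2,2}(\mathfrak H)$, and suppose that $F_n=\delta(u_n)$ is bounded in $L^1$. If $\langle u_n,DF_n\rangle\to S^2$ in $L^1$, and $\langle u_n,h\rangle\to0$ in $L^1$ for every $h\in\mathfrak H$, then $F_n$ converges stably to $S\eta$.*

The total variation distance is
$$
d_{\rm TV}(F,G)=\tfrac12\sup\big\{|E[g(F)]-E[g(G)]|:\ g\in C_c^\infty,\ \|g\|_\infty\le1\big\}.
$$
It is also the minimum of $P(F\ne G)$ over all couplings.

### 2.3. Two inequalities for polynomials

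The constants in the next lemma do not depend on $q$. Part (a) uses a classical rotation argument; see [5] for inequalities of this type.

**Lemma 2.2.** *Let $F\in\mathcal P_p$ and $q\ge2$. Then:*

(a) *$\|DF\|_q\le p\|F\|_q/\|\eta\|_q$ and $\|D^2F\|_{{\rm op},q}\le p^2\|F\|_q/\|\eta\|_q^2$;*

(b) *$\|F\|_{4q}\le6^p\|F\|_q$.*

*Proof.* By density, we may assume that $F$ depends on finitely many coordinates. The inequalities of Bernstein and Chebyshev used below extend to $L^q$-valued polynomials by composition with linear functionals.

(a) Let $X',X''$ be independent copies of $X$. The map $\theta\mapsto F(X\cos\theta+X'\sin\theta)$ is a trigonometric polynomial of degree at most $p$, with constant $L^q$ norm. Bernstein's inequality gives $\|\langle DF,X'\rangle\|_q\le p\|F\|_q$, and the left-hand side equals $\|\eta\|_q\|DF\|_q$.

Rotating $X$ toward $X''$ in $\langle DF,X'\rangle$ gives in the same way $\|\langle D^2F\,X',X''\rangle\|_q\le p^2\|F\|_q$. Given $X$, diagonalize $D^2F$ and apply Jensen's inequality to retain only the eigenvalue of largest modulus. This bounds the left-hand side from below by $\|\eta\|_q^2\|D^2F\|_{{\rm op},q}$.

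(b) The polynomial $\rho\mapsto U_\rho F$ has degree at most $p$ and $L^q$ norm at most $\|F\|_q$ on $[-1,1]$. The extremal property of Chebyshev polynomials gives $\|U_{\sqrt7}F\|_q\le(2\sqrt7)^p\|F\|_q$. Finally, $U_{1/\sqrt7}$ is a contraction from $L^q$ to $L^{4q}$. ∎

## 3. Quantitative normal approximation from moments

### 3.1. The main estimate

Call $F$ *standardized* if it has mean $0$ and variance $1$. We measure the discrepancy of its first $m$ moments by
$$
\chi_m(F)=\Big(\sum_{k=1}^m\frac{(E[H_k(F)])^2}{k!}\Big)^{1/2}.
$$
This quantity vanishes exactly when these moments are Gaussian. Expanding in Hermite polynomials shows that, for every polynomial $Q$ of degree at most $m$,
$$
|E[Q(F)]-E[Q(\eta)]|\le\chi_m(F)\,\|Q(\eta)\|_2 .\tag{3.1}
$$

**Theorem 3.1.** *For every $p\ge1$, every $m\ge2$ and every standardized $F\in\mathcal P_p$,*
$$
d_{\rm TV}(F,\eta)\le\chi_m(F)+C\exp(-cm/p^7).
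$$

The proof rests on the following proposition. It says that one sub-Gaussian moment makes the law of $F$ almost invisible to bounded test functions of high frequency.

**Proposition 3.2.** *Let $m$ be even, and let $F\in\mathcal P_p$ be standardized, with $\|F\|_m\le2\sqrt m$. Put $\lambda=\sqrt m/100$, and let $\mathscr S_\lambda$ be the space of real Schwartz functions whose Fourier transform vanishes on $[-\lambda,\lambda]$. Then*
$$
|E[g(F)]|\le2e^{-cm/p^7}\|g\|_\infty,\qquad g\in\mathscr S_\lambda .
$$

*Proof.* Lemma 2.2(a) gives
$$
\|DF\|_m\le Cp,\qquad\|D^2F\|_{{\rm op},m}\le Cp^2/\sqrt m.\tag{3.2}
$$
By (2.2) and (2.3), it follows that, for $2\le q\le m/2$,
$$
\|F\|_q\le Cp\sqrt q,\qquad\|u_F\|_q\le Cp,\qquad\|1-\Gamma_F\|_q\le Cp^3\sqrt{q/m}.\tag{3.3}
$$

Every $g\in\mathscr S_\lambda$ has a primitive $g_1\in\mathscr S_\lambda$, and Bohr's inequality states that $\|g_1\|_\infty\le C\|g\|_\infty/\lambda$. Indeed, for $\lambda=1$ one can use the Fourier multiplier equal to $1/(it)$ for $|t|\ge1$ and to $-it$ for $|t|\le1$. It belongs to $H^1(\mathbb R)$, so its kernel is integrable. The general case follows by scaling.

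For $n\ge1$, define
$$
\alpha_n=\sup\big\{|E[Gg(F)]|:\ G\in\mathcal P_n,\ \|G\|_2\le1,\ g\in\mathscr S_\lambda,\ \|g\|_\infty\le1\big\}.
$$
Clearly $\alpha_n\le1$. Take $G$ and $g$ as in this definition. Since $\langle Dg_1(F),Gu_F\rangle=G\Gamma_Fg(F)$, duality gives
$$
E[Gg(F)]=E[(1-\Gamma_F)G\,g(F)]+E[\delta(Gu_F)\,g_1(F)].\tag{3.4}
$$
Both $(1-\Gamma_F)G$ and $\delta(Gu_F)=FG-\langle DG,u_F\rangle$ belong to $\mathcal P_{n+2p}$. If $2n+2\le m/2$, then (2.1) and (3.3) yield
$$
\|(1-\Gamma_F)G\|_2\le Cp^3\sqrt{n/m},\qquad\|\delta(Gu_F)\|_2\le Cp\sqrt n .
$$
Substituting in (3.4), we obtain
$$
\alpha_n\le Cp^3\sqrt{n/m}\;\alpha_{n+2p}.
$$
Hence $\alpha_n\le\frac12\alpha_{n+2p}$ for $1\le n\le n_0:=cm/p^6$, provided $c$ is small enough. Iterating gives $\alpha_1\le2^{-\lfloor n_0/(2p)\rfloor}$. Taking $G=1$ concludes the proof. ∎

*Proof of Theorem 3.1.* We may assume that $m$ is even and that $\chi_m(F)\le1$. By (3.1), $E[F^m]\le2(2m)^{m/2}$, so $\|F\|_m\le2\sqrt m$.

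Let $\zeta\le1$ be a smooth even probability density supported in $[-1,1]$, and put $\psi=\mathbf 1_{[-2,2]}*\zeta$. Then $\psi$ equals $1$ on $[-1,1]$ and vanishes outside $[-3,3]$. By the Cauchy–Schwarz inequality and Plancherel's identity, its kernel has $L^1$ norm at most $\|\mathbf 1_{[-2,2]}\|_{L^2}\|\zeta\|_{L^2}\le2$.

Fix $g\in C_c^\infty$ with $\|g\|_\infty\le1$, and define $g_0$ by $\hat g_0(t)=\psi(t/\lambda)\hat g(t)$. Then $\|g_0\|_\infty\le2$ and $g-g_0\in\mathscr S_\lambda$. Proposition 3.2, applied to $F$ and to a standard Gaussian variable, shows that both expectations of $g-g_0$ are at most $Ce^{-cm/p^7}$ in absolute value.

Bernstein's inequality for band-limited functions gives $\|g_0^{(m)}\|_\infty\le2(3\lambda)^m$. The Taylor polynomial $Q$ of $g_0$ of degree $m-1$ therefore satisfies
$$
|g_0(x)-Q(x)|\le2(3e\lambda|x|/m)^m .
$$
Since $6e/100<1/6$, both $\|(g_0-Q)(F)\|_1$ and $\|(g_0-Q)(\eta)\|_2$ are at most $2\cdot6^{-m}$. In particular, $\|Q(\eta)\|_2\le2+2\cdot6^{-m}$. Now (3.1) gives
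$$
|E[g_0(F)]-E[g_0(\eta)]|\le2\chi_m(F)+6\cdot6^{-m}.
$$
Adding the two contributions and dividing by $2$ proves the theorem. ∎

### 3.2. Cumulant bounds and a converse inequality

For an arbitrary random variable, the hypothesis of the next statement gives a Kolmogorov bound of order $\Delta^{-1/(1+2\gamma)}$ [21]. For Wiener polynomials there is no loss in the exponent.

**Corollary 3.3.** *Let $F\in\mathcal P_p$ be standardized, and let $\gamma\ge0$ and $\Delta\ge1$. If the cumulants of $F$ satisfy $|\kappa_j|\le j!^{1+\gamma}\Delta^{2-j}$ for all $j\ge3$, then $d_{\rm TV}(F,\eta)\le C_{p,\gamma}/\Delta$.*

*Proof.* As formal series, $\sum_kE[H_k(F)]t^k/k!=\exp(\sum_{j\ge3}\kappa_jt^j/j!)$. The integer $k$ has at most $2^k$ compositions, so
$$
|E[H_k(F)]|/\sqrt{k!}\le\big(2k^{\gamma+1/2}\Delta^{-1/3}\big)^k .
$$
We may assume that $\Delta$ is large. For $m=\lceil C_p\log\Delta\rceil$, the sum of these bounds over $3\le k\le m$ is at most $C_{p,\gamma}/\Delta$. Apply Theorem 3.1. ∎

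The second-order Poincaré inequality [4, 16] bounds $d_{\rm TV}(F,\eta)$ from above in terms of the Hessian. It has the following converse, which is optimal by Remark 5.5.

**Proposition 3.4.** *For every standardized $F\in\mathcal P_p$,*
$$
d_{\rm TV}(F,\eta)\ge\exp\big(-C_p/\|D^2F\|_{{\rm op},2}^2\big).
$$

*Proof.* Put $d=d_{\rm TV}(F,\eta)$. For even $q$, an optimal coupling and Lemma 2.2(b) give
$$
E[F^q]\le E[\eta^q]+\sqrt d\,6^{pq}E[F^q].
$$
Thus $\|F\|_q\le2\sqrt q$ whenever $\sqrt d\,6^{pq}\le1/2$, and (3.2) then gives $\|D^2F\|_{{\rm op},2}^2\le C_p/q$. If $d=0$, it follows that $D^2F=0$. Otherwise, take the largest admissible $q$. If there is none, then $\log(1/d)\le C_p$, and the claim follows from $\|D^2F\|_2\le p$. ∎

## 4. Stable convergence toward Gaussian mixtures

Fix an orthonormal basis $(e_i)$ of $\mathfrak H$. Let $\mathbf X_k=(X(e_1),\dots,X(e_k))$ and $\mathcal F_k=\sigma(\mathbf X_k)$, and let $\Pi_k$ be the projection onto $\{e_1,\dots,e_k\}^\perp$. Given $\mathcal F_k$, an element of $\mathcal P_p$ is a polynomial of degree at most $p$ in the remaining coordinates. All the previous estimates therefore apply conditionally.

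We say that a sequence $F_n\in\mathcal P_p$ satisfies condition $(\mathrm M_m)$ if $S\in L^m$ and
$$
E[ZF_n^j]\longrightarrow E[Z(S\eta)^j],\qquad1\le j\le m,
$$
for every bounded $\mathcal F$-measurable $Z$. For fixed $j$ and $k$, the variables $E[F_n^j|\mathcal F_k]$ lie in a finite-dimensional space of polynomials. Hence $(\mathrm M_m)$ implies
$$
E[F_n^j|\mathcal F_k]\longrightarrow E[\eta^j]\,E[S^j|\mathcal F_k],\qquad j\le m,\tag{4.1}
$$
almost surely and in every $L^q$.

### 4.1. A stable moment theorem

Let $\chi_m(F|\mathcal F_k)$ be the value of $\chi_m$ for the standardized conditional law of $F$. We set it equal to $0$ where the conditional variance vanishes.

**Theorem 4.1.** *Let $m\ge2$.*

(a) *Let $F\in\mathcal P_p$, $A=E[F|\mathcal F_k]$ and $V={\rm Var}(F|\mathcal F_k)$. Then*
$$
d_{\rm TV}\big((F,\mathbf X_k),(A+\sqrt V\eta,\mathbf X_k)\big)\le E\big[1\wedge\chi_m(F|\mathcal F_k)\big]+Ce^{-cm/p^7}.
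$$

(b) *Suppose that $F_n\in\mathcal P_p$ satisfies $(\mathrm M_m)$, with $S>0$ almost surely. Then, for every vector $\mathbf X=(X(h_1),\dots,X(h_d))$,*
$$
\limsup_{n\to\infty}d_{\rm TV}\big((F_n,\mathbf X),(S\eta,\mathbf X)\big)\le Ce^{-cm/p^7}.
$$

*Proof.* Part (a) is Theorem 3.1, applied conditionally and then integrated.

For (b), choose the basis so that $\mathbf X$ is $\mathcal F_k$-measurable for all large $k$. Let $A_{n,k}$ and $V_{n,k}$ be the conditional mean and variance of $F_n$. By (a), the distance is at most
$$
E\big[1\wedge\chi_m(F_n|\mathcal F_k)\big]+E\big[d_{\rm TV}\big(\mathcal N(A_{n,k},V_{n,k}),\mathcal N(0,S^2)\big)\big]+Ce^{-cm/p^7}.
$$
Let $n\to\infty$, and then $k\to\infty$. By (4.1) and martingale convergence, the first $m$ conditional moments converge almost surely to those of $\mathcal N(0,S^2)$. Since $S>0$, both expectations tend to $0$ by dominated convergence. ∎

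### 4.2. Necessary and sufficient conditions

**Theorem 4.2.** *Let $F_n\in\mathcal P_p$ be centered, and let $S\ge0$ be $\mathcal F$-measurable. The following are equivalent.*

1. *$F_n$ converges stably to $S\eta$.*
2. *Condition $(\mathrm M_2)$ holds, and $\lim_k\limsup_nE\|\Pi_kD^2F_n\Pi_k\|_{\rm op}=0$.*
3. *One can write $F_n=\delta(u_n)$, where the $u_n$ are $\mathfrak H$-valued polynomials of degree at most $p-1$, bounded in $L^2$, such that $\langle u_n,DF_n\rangle\to S^2$ in $L^1$ and $\langle u_n,h\rangle\to0$ in $L^1$ for every $h\in\mathfrak H$.*

*Proof.* $1\Rightarrow2$. A tight sequence in $\mathcal P_p$ is bounded in every $L^q$, by hypercontractivity and the Paley–Zygmund inequality. Hence $(\mathrm M_m)$ holds for all $m$. For even $q$, the conditional form of Lemma 2.2(a) and (4.1) give
$$
\limsup_nE\|\Pi_kD^2F_n\Pi_k\|_{\rm op}\le\frac{p^2}{\|\eta\|_q}\,E\big[E[S^q|\mathcal F_k]^{1/q}\big].
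$$
As $k\to\infty$, the right-hand side tends to $p^2E[S]/\|\eta\|_q$. Now let $q\to\infty$.

$2\Rightarrow3$. By $(\mathrm M_2)$, the sequences $F_n$, $DF_n$ and $D^2F_n$ are bounded in every $L^q$. Moreover $S^2\in\mathcal P_{2p}$, since it is the weak limit of $F_n^2$.

Let $u_{n,k}$ be the field $u_{F_n}$ computed conditionally on $\mathcal F_k$. It takes values in $\Pi_k\mathfrak H$, it is bounded in $L^2$ uniformly in $n$ and $k$, and $\delta(u_{n,k})=F_n-E[F_n|\mathcal F_k]$. The conditional forms of (2.2) and (2.3) give
$$
\big\|\langle u_{n,k},DF_n\rangle-{\rm Var}(F_n|\mathcal F_k)\big\|_2\le C\|DF_n\|_4\,\|\Pi_kD^2F_n\Pi_k\|_{{\rm op},4}.
$$
Interpolating the last norm between $L^1$ and $L^8$, and using (4.1), we find
$$
\lim_k\limsup_n\Big(\|\langle u_{n,k},DF_n\rangle-S^2\|_2+\|E[F_n|\mathcal F_k]\|_2\Big)=0.
$$
Choose $k_n\to\infty$ so slowly that the expression in parentheses tends to $0$ along $k=k_n$. Since $\Pi_{k_n}h\to0$ for every $h$, the fields $u_n=u_{n,k_n}-DL^{-1}E[F_n|\mathcal F_{k_n}]$ have the required properties.

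$3\Rightarrow1$. This is Theorem 2.1, because $E[F_n^2]=E\langle u_n,DF_n\rangle$ is bounded. ∎

**Remark 4.3.** The remaining hypothesis of [13, Corollary 3.2] is that $\langle u_n,DS^2\rangle\to0$ in $L^1$. It also holds here, as one sees by approximating $DS^2$ in $L^2$ by finite sums of terms $Zh$ with $Z$ bounded. Thus the criterion of [13] captures every stable limit $S\eta$ of a centered sequence in $\mathcal P_p$.

## 5. Optimality of the exponential rate

### 5.1. Statement and a reduction

**Theorem 5.1.** *There is an absolute constant $p_0$ such that, for every $m\ge4$,*
$$
\varepsilon_{p_0}(m)\ge e^{-Cm}\qquad\text{and}\qquad\varepsilon_3(m)\ge e^{-Cm\log m}.
$$

Since $\varepsilon_p(m)$ is nondecreasing in $p$, this completes the proof of (1.1). In this section, $M$ is the even integer in $\{m+1,m+2\}$. We work with the formal series
$$
\mathcal A_F(t)=\sum_{k\ge0}E[H_k(F)]\frac{t^k}{k!}=e^{-t^2/2}\sum_{k\ge0}E[F^k]\frac{t^k}{k!},
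$$
and $\equiv$ denotes equality modulo $t^{M+1}$.

**Lemma 5.2.** *If $F\in\mathcal P_p$ and $\mathcal A_F\equiv1+at^M$, then the first $M-1$ moments of $F$ are standard Gaussian, and $d_{\rm TV}(F,\eta)\ge C_p^{-M}M!\,a^2$.*

*Proof.* The first claim is immediate. It gives $\|F\|_{M-2}\le\sqrt M$, and so $\|F\|_{2M}\le6^p\sqrt M$ by Lemma 2.2(b). Since $H_M(x)=E[(x+i\eta)^M]$, we deduce that $\|H_M(F)\|_2\le C_p^M\sqrt{M!}$. Under an optimal coupling,
$$
M!\,|a|=\big|E[(H_M(F)-H_M(\eta))\mathbf 1_{\{F\ne\eta\}}]\big|\le C_p^M\sqrt{M!}\;d_{\rm TV}(F,\eta)^{1/2}.\qquad∎
$$

### 5.2. Random polynomials on the sphere

Let $\nu\ge200$ be an even integer, and let $N\ge3\nu M$. Let $\Theta,\Theta'$ be independent and uniform on the unit sphere of $\mathbb R^N$. Set
$$
\mu_k=E[\langle\Theta,\Theta'\rangle^{\nu k}]=\prod_{0\le i<\nu k/2}\frac{2i+1}{N+2i},\qquad s_k=\sqrt{\mu_k/k!}.
$$

**Lemma 5.3.** *For $1\le l\le M$ and $0\le b\le l$,*
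$$
\mu_l\ge(l/N)^{\nu l/2},\qquad\mu_b\mu_{l-b}\le\binom lb^{-\nu/4}\mu_l,\qquad s_bs_{l-b}\le\binom lb^{1/2-\nu/8}s_l .
$$

*Proof.* The first bound follows from $(\nu l-1)!!\ge(\nu l/e)^{\nu l/2}$ and $N+2i\le2N$.

For the second, put $A=\nu b/2$ and $B=\nu(l-b)/2$, and assume by symmetry that $A\le B$. Then
$$
\frac{\mu_b\mu_{l-b}}{\mu_l}=\prod_{0\le i<A}\frac{2i+1}{2B+2i+1}\cdot\frac{N+2B+2i}{N+2i}.
$$
The first fraction is at most $x_i:=(i+1)/(B+i+1)\le1/2$. The second is at most $4/3\le x_i^{-1/2}$. The product is therefore at most $\binom{A+B}{A}^{-1/2}$, and $\binom{A+B}A\ge\binom lb^{\nu/2}$.

The third bound is a restatement of the second. ∎

For a tensor $W\in(\mathbb R^N)^{\otimes\nu}$, define
$$
q_W(\Theta)=\langle W,\Theta^{\otimes\nu}\rangle,\qquad\Phi_k(W)=\frac{E_\Theta[H_k(q_W(\Theta))]}{k!\,s_k},
$$
and put $\Phi=(\Phi_1,\dots,\Phi_M)$. For Gaussian $W$, the function $q_W$ is the Hamiltonian of the pure spherical spin glass. Let $\gamma_M$ be the standard Gaussian measure on $\mathbb R^M$.

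**Proposition 5.4.** *If $\nu$ is a sufficiently large absolute constant, then the range $\mathcal R$ of $\Phi$ satisfies $\gamma_M(\mathcal R)\ge0.9$, for every $M$ and every $N\ge3\nu M$.*

*Proof.* Let $W$ be standard Gaussian. Then $\Phi_k=I_k(f_k)/\sqrt{k!}$, where
$$
f_k=\mu_k^{-1/2}E[\vartheta^{\otimes k}],\qquad\vartheta=\Theta^{\otimes\nu},\qquad\|f_k\|=1 .
$$
We show that $\Phi(W)$ is close to $\gamma_M$ in total variation.

*Step 1: contractions.* The covariance operator $E[\vartheta^{\otimes b}\otimes\vartheta^{\otimes b}]$ has the same norm as the integral operator on the sphere with kernel $\langle\Theta,\Theta'\rangle^{\nu b}$. This kernel is nonnegative and has constant row integral $\mu_b$, so the norm is $\mu_b$. By the Cauchy–Schwarz inequality, for unit tensors $x,y$ of orders $b$ and $l-b$,
$$
\langle f_l,x\otimes y\rangle^2\le\mu_b\mu_{l-b}/\mu_l .
$$
This bounds the operator norm of $f_l$, viewed as a matrix. By Lemma 5.3,
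$$
\|f_k\otimes_bf_l\|^2\le\binom lb^{-\nu/4},\qquad0\le b\le k\le l.\tag{5.1}
$$

*Step 2: the Malliavin matrix.* We have $\|D\Phi_1\|^2=1$. Let $k\le l$ and $l\ge2$. The product formula reads
$$
\langle D\Phi_k,D\Phi_l\rangle=\frac1{\sqrt{k!\,l!}}\sum_{r=1}^kr\cdot r!\binom kr\binom lrI_{k+l-2r}(f_k\widetilde\otimes_rf_l).
$$
In the squared norm of each symmetrized tensor, sort the permutations by the number $s$ of indices exchanged between the two factors. This gives
$$
E\big[(\langle D\Phi_k,D\Phi_l\rangle-l\mathbf 1_{\{k=l\}})^2\big]=\sum_{r=1}^{k\wedge(l-1)}\sum_{s=0}^{k-r}r^2\binom kr\binom lr\binom{k-r}s\binom{l-r}sK_{r,s}.\tag{5.2}
$$
Here $K_{r,s}$ is the complete contraction of $f_k,f_l,f_k,f_l$, numbered $1,2,3,4$, in which:

- the pairs $12$ and $34$ each share $r$ indices;
- the pairs $14$ and $23$ each share $s$ indices;
- the pairs $13$ and $24$ share the remaining indices.

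Grouping the tensors as $(12)(34)$ or as $(14)(23)$, and using the Cauchy–Schwarz inequality and (5.1), we get
$$
|K_{r,s}|\le\min\big(\|f_k\otimes_rf_l\|^2,\|f_k\otimes_sf_l\|^2\big)\le\beta^{-\nu/4},\qquad\beta=\max\Big\{\binom lr,\binom ls\Big\}.
$$
Each binomial coefficient in (5.2) is at most $\beta$, and $\beta\ge l$ because $1\le r<l$. Hence (5.2) is at most $l^{8-\nu/4}$.

*Step 3: conclusion.* The variable $\langle D\Phi_k,D\Phi_l\rangle$ has degree at most $2l$. By (2.1), the quantity $\epsilon$ of Lemma A.1 therefore satisfies
$$
\epsilon^2\le6\sum_{l\ge2}l^{12-\nu/4}.
$$
This tends to $0$ as $\nu\to\infty$, uniformly in $M$ and $N$. For large $\nu$, that lemma shows that the law of $\Phi(W)$ is within $0.1$ of $\gamma_M$ in total variation. This law is carried by the $\sigma$-compact set $\mathcal R$. ∎

### 5.3. Proof of the first bound in Theorem 5.1

Fix $\nu$ as in Proposition 5.4, and put $p_0=2\nu^2$. Take $N=KM$, where $K$ is a large integer. The constants in Steps 1 and 2 do not depend on $K$.

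*Step 1: from the sphere to Gaussian space.* Let $Z$ be standard Gaussian in $\mathbb R^N$. The variables $\Theta=Z/|Z|$ and $R=|Z|^2/N$ are independent. For a deterministic tensor $W$, set
$$
h=1-(1-R^{\nu/2})^{2\nu},\qquad G_W=h\,q_W(\Theta).
$$
As a polynomial in $R$, $h$ is divisible by $R^{\nu/2}$. Hence $G_W$ is an even polynomial in $Z$ of degree at most $p_0$.

Put $y=R-1$. The standard chi-square estimates are
$$
P\big(\min(y^2,|y|)>x\big)\le2e^{-Nx/8},\qquad\|y\|_q\le C\sqrt{q/N}\quad(1\le q\le N).
$$
From the definition of $h$,
$$
|h-1|+|h^2-1|\le C(|y|^{2\nu}+|y|^{2\nu^2}),\qquad\log(1\vee|h|)\le C\min(y^2,|y|).
$$
For large $K$ and $1\le j,k\le M$, it follows that
$$
E[(1\vee|h|)^{2M}]\le3,\qquad\|h^2-1\|_{2j}\le C(j/N)^\nu,\qquad|E[h^k]-1|\le CMN^{-\nu}.\tag{5.3}
$$
The last estimate uses $|h^k-1|\le k|h-1|(1\vee|h|)^k$.

Now expand the identity $e^{thq-t^2/2}=e^{thq-t^2h^2/2}e^{t^2(h^2-1)/2}$. With $x=\Phi(W)$ and $x_0=1$, it gives $\mathcal A_{G_W}\equiv A_x$, where $A_x(t)=\sum_{k=0}^Ma_k(x)t^k$ and
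$$
a_k(x)=s_k\Big(d_kx_k+\sum_{1\le j\le k/2}w_{kj}x_{k-2j}\Big),\qquad d_k=E[h^k],\qquad w_{kj}=\frac{s_{k-2j}}{s_k}\,\frac{E[h^{k-2j}(h^2-1)^j]}{2^jj!}.
$$
Lemma 5.3 and the bound $\sqrt{(2j)!}\le2^jj!$ give
$$
\frac{s_{k-2j}}{2^jj!\,s_k}\le\frac1{2^jj!\,s_{2j}}\le\mu_{2j}^{-1/2}\le(N/j)^{\nu j/2}.
$$
By (5.3) and the Cauchy–Schwarz inequality, for large $K$,
$$
|w_{kj}|\le\big(C(j/N)^{\nu/2}\big)^j\le C\,2^{-j}(j/N)^{\nu/2}.
$$
We can therefore fix an absolute constant $K\ge1400$ such that, for all $k\le M$,
$$
\tfrac12\le d_k\le2,\qquad\sum_j|w_{kj}|\le N^{-3}.\tag{5.4}
$$

*Step 2: the cancellation map.* The formula for $A_x$ makes sense for every $x\in\mathbb R^M$. Consider the equation
$$
A_x(t)A_{x'}(t)\equiv1+\frac{s_M}{100M}\,t^M.\tag{5.5}
$$
It is triangular in $x'$, and its unique solution has the form $x_k'=-x_k+r_k(x_1,\dots,x_{k-1})$, where
$$
d_kr_k=\frac{\mathbf 1_{\{k=M\}}}{100M}-\sum_jw_{kj}(x_{k-2j}+x'_{k-2j})-\frac1{s_k}\sum_{0<i<k}a_i(x)a_{k-i}(x').
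$$
Let $\mathcal B=\{x:|x_k|\le3k\text{ for all }k\}$, so that $\gamma_M(\mathcal B)\ge0.99$. We claim that $|r_k|\le1/(10k)$ on $\mathcal B$.

Suppose that the claim holds for the indices $1\le i<k$. Then $|x_i'|\le4i$, and (5.4) shows that $|a_i(x)|$ and $|a_i(x')|$ are at most $9is_i$. By Lemma 5.3,
$$
|r_k|\le2\Big(\frac1{100k}+\frac{7k}{N^3}+81\,k^{7/2-\nu/8}\,\mathbf 1_{\{k\ge2\}}\Big)\le\frac1{10k},
$$
because $\nu\ge200$ and $N\ge1400k$. The claim follows by induction.

*Step 3: an exact solution.* Let $\tilde r_k$ be $r_k$ truncated at the levels $\pm1/(10k)$, and define
$$
\Psi(x)_k=-x_k+\tilde r_k(x_1,\dots,x_{k-1}).
$$
The map $\Psi$ is a triangular bijection that preserves Lebesgue measure, and $\Psi(x)=x'$ on $\mathcal B$. If $\xi\sim\gamma_M$, the relative entropy of the law of $\Psi(\xi)$ with respect to $\gamma_M$ is
$$
\tfrac12E\big[|\Psi(\xi)|^2-|\xi|^2\big]=\tfrac12\sum_kE[\tilde r_k^2]<0.01 .
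$$
By Pinsker's inequality and Proposition 5.4, $P(\Psi(\xi)\in\mathcal R)\ge0.8$. Also, $P(\xi\in\mathcal R\cap\mathcal B)\ge0.89$. These two events must intersect. Hence there are tensors $W,W'$ such that $x=\Phi(W)$ and $x'=\Phi(W')$ solve (5.5).

Evaluate $G_W$ and $G_{W'}$ on independent Gaussian vectors, and put $F=(G_W+G_{W'})/\sqrt2$. Then $F\in\mathcal P_{p_0}$, and
$$
\mathcal A_F(t)\equiv A_x(t/\sqrt2)\,A_{x'}(t/\sqrt2)\equiv1+\frac{2^{-M/2}s_M}{100M}\,t^M.
$$
Since $M!\,s_M^2=\mu_M\ge K^{-\nu M/2}$, Lemma 5.2 gives $d_{\rm TV}(F,\eta)\ge e^{-CM}$. ∎

**Remark 5.5.** (a) Let $F_n$ be this polynomial evaluated on the coordinates $X(e_{n+1}),X(e_{n+2}),\dots$. The sequence satisfies $(\mathrm M_m)$ with $S=1$. Thus the rate in Theorem 4.1(b) is also optimal for $p\ge p_0$.

(b) A standardized even polynomial in $n$ Gaussian variables has $\|D^2F\|_2^2\ge2$, and hence $\|D^2F\|_{{\rm op},2}^2\ge2/n$. By Proposition 3.4, its distance to $\eta$ is at least $e^{-C_pn}$. The polynomial just constructed is even, it has $n=2KM$, and its distance is at most $Ce^{-cn}$ by Theorem 3.1. Therefore Proposition 3.4 is optimal for $p\ge p_0$, up to the value of $C_p$.

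### 5.4. Proof of the second bound in Theorem 5.1

For $d\in\mathbb R^M$ with $\sum_k|d_k|\le1/5$, let
$$
Q_d(t)=1+t^M+\sum_{k=1}^Md_kt^k .
$$
On the circle of radius $1/(2M)$ around a root of $1+t^M$, one has
$$
|1+t^M|\ge2-\sqrt e>\sqrt e/5\ge\Big|\sum_kd_kt^k\Big|.
$$
The corresponding discs are disjoint and avoid the real axis. By Rouché's theorem, each contains exactly one root of $Q_d$. Writing $t_j$ for the roots in the upper half-plane, we have
$$
Q_d(t)=\prod_{j=1}^{M/2}(1-a_jt-b_jt^2),\qquad b_j=-|t_j|^{-2},
$$
where the real numbers $a_j,b_j$ depend continuously on $d$.

Let $Y,Z_j,Z_j'$ be independent standard Gaussian variables, so that the $\zeta_j=(Z_j^2+Z_j'^2)/2$ are standard exponential variables. With $\sigma=30M^4$, define the cubic polynomial
$$
G=V_1+(\sigma+V_2/\sigma)Y,\qquad V_1=\sum_ja_j\zeta_j,\qquad V_2=\sum_jb_j\zeta_j .
$$
Integrate first in $Y$, and then rescale each $\zeta_j$. As formal series,
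$$
e^{-\sigma^2t^2/2}E[e^{tG}]=E\big[e^{tV_1+t^2V_2+t^2V_2^2/(2\sigma^2)}\big]\equiv\frac{1+J_d(t)}{Q_d(t)},
$$
where
$$
J_d(t)=\sum_{l=1}^{M/2}\frac{t^{2l}}{(2\sigma^2)^l\,l!}\,E\Big[\Big(\sum_j\frac{b_j\zeta_j}{1-a_jt-b_jt^2}\Big)^{2l}\Big].
$$

For $|t|\le1-1/M$, the coefficient of $\zeta_j$ has modulus $|t-t_j|^{-1}|t-\bar t_j|^{-1}\le4M^2$. Moreover, $E[(\sum_j\zeta_j)^{2l}]\le(2M)^{2l}$ for $l\le M/2$. On this disc, therefore,
$$
|J_d(t)|\le e^{32M^6/\sigma^2}-1\le\frac1{14M^2}.
$$
By Cauchy's estimates, the moduli of the Taylor coefficients of $J_d$ of orders $1,\dots,M$ sum to at most $2/(7M)\le1/5$. These coefficients are real and depend continuously on $d$.

Brouwer's theorem thus gives a vector $d$ with $J_d\equiv\sum_kd_kt^k$. For this $d$, one has $Q_d\equiv(1+t^M)(1+J_d)$. Hence $F=G/\sigma$ satisfies $\mathcal A_F\equiv1-\sigma^{-M}t^M$, and Lemma 5.2 gives $d_{\rm TV}(F,\eta)\ge e^{-CM\log M}$. ∎

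## Appendix

The following lemma is a localized form of the classical integration by parts with the inverse Malliavin matrix. For an $M\times M$ matrix $A$ with scalar or Hilbert-valued entries, put $\|A\|_*^2=\sum_{k,l}k^2|A_{kl}|^2$.

**Lemma A.1.** *Let $\Phi_k\in\mathcal H_k$, $1\le k\le M$, have unit variance and depend on finitely many coordinates. Set*
$$
\Gamma_{kl}=\frac1l\langle D\Phi_k,D\Phi_l\rangle,\qquad\epsilon^2=E\|\Gamma-I\|_*^2+E\|D\Gamma\|_*^2 .
$$
*Then the total variation distance between the law of $\Phi=(\Phi_1,\dots,\Phi_M)$ and $\gamma_M$ is at most $C\epsilon$.*

*Proof.* On scalar matrices, $\|A\|_{\rm op}\le\|A\|_*$ and $\|AA'\|_*\le\|A\|_*\|A'\|_*$. Let $\theta\in[0,1]$ be a fixed smooth function of $\|\Gamma-I\|_*$, equal to $1$ when this norm is at most $1/4$ and to $0$ when it is at least $1/2$. Put $B=\theta(\Gamma^{-1}-I)$, with $B=0$ where $\theta=0$.

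By the Neumann series, $\theta$ and $B$ are smooth $C$-Lipschitz functions of $\Gamma$ for the norm $\|\cdot\|_*$. Thus
$$
\|B\|_*\le C\|\Gamma-I\|_*,\qquad\|D\theta\|+\|DB\|_*\le C\|D\Gamma\|_* .
$$

Let $v_l=D\Phi_l/l$ and $u_k=\theta v_k+\sum_lB_{lk}v_l$. Then $\delta(v_l)=\Phi_l$ and $\langle D\Phi_i,u_k\rangle=\theta\mathbf 1_{\{i=k\}}$. Moreover,
$$
\tau_k:=\delta(u_k)-\theta\Phi_k=-\langle D\theta,v_k\rangle+\sum_l\big(B_{lk}\Phi_l-\langle DB_{lk},v_l\rangle\big).
$$
All these terms vanish unless $\|\Gamma-I\|_*\le1/2$. In that case the Gram matrix $(\langle v_k,v_l\rangle)=(\Gamma_{kl}/k)$ has operator norm at most $3/2$. The Cauchy–Schwarz inequality, with weights $l^2$ in the sums over $l$, bounds the Euclidean norm of $\tau$:
$$
|\tau|\le C\|D\theta\|+\|B\|_*\Big(\sum_l\frac{\Phi_l^2}{l^2}\Big)^{1/2}+C\|DB\|_* .
$$
Hence $E|\tau|\le C\epsilon$.

Let $f\in C_c^\infty(\mathbb R^M)$ satisfy $\|f\|_\infty\le1$, and put $g=\int_0^1\rho^{-1}\nabla U_\rho f\,d\rho$. Then
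$$
f(x)-\gamma_M(f)=x\cdot g(x)-\operatorname{div}g(x),
$$
and Mehler's formula gives $|g|\le\int_0^1(1-\rho^2)^{-1/2}d\rho=\pi/2$. By duality, $E[\theta\,\partial_kg_k(\Phi)]=E[g_k(\Phi)\delta(u_k)]$. Therefore
$$
\big|E[\theta\,(f(\Phi)-\gamma_M(f))]\big|=|E[g(\Phi)\cdot\tau]|\le C\epsilon .
$$
Since $P(\theta\ne1)\le4\epsilon$, the lemma follows. ∎
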